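\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\large LOCAL SHOCKS WITHOUT INSTRUMENTS:\\
IDENTIFICATION FROM CROSS-SECTIONAL DEPENDENCE,\\
WITH IMPLICATIONS FOR REGIONAL FISCAL MULTIPLIERS}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the autocovariances of a heterogeneous panel generically identify its structural impulse responses. The result uses no instruments, timing or sign restrictions, invertibility, non-Gaussianity or heteroskedasticity. Each of $R$ regions is hit by $m$ types of shocks, and $m$ may exceed the number of observed variables. Shocks of different types are uncorrelated, while shocks of the same type have an unknown covariance matrix across regions. The model allows for spillovers along a network, latent national factors that react to the regional shocks, and serially correlated measurement errors. Under a rank condition, the responses are globally identified up to the scale, label and date of the shocks. Without spillovers and factors, the condition holds for almost all covariance matrices when $R\ge 2m+1$, and with one mismeasured variable per region this bound is sharp. The results identify local and spillover fiscal multipliers, and they make recursive restrictions testable.

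\medskip
\noindent\textsc{Keywords}: Identification, Cross-sectional dependence, Non-invertibility, Spillovers, Regional fiscal multipliers.
\end{abstract}

\section{Introduction}

The effect of a regional spending programme on local output, or on output next door, is a structural impulse response. The second moments of a single economy do not determine such responses. They leave open a rotation of the shocks. Unless the shocks can be recovered from current and past data, they also leave open the shape of the responses (Lippi and Reichlin, 1994; Plagborg-M{\o}ller, 2019). The usual remedy is an external instrument (Mertens and Ravn, 2013; Stock and Watson, 2018).

Both problems are severe in regional data. Instruments are rarely available for every region, and so few variables are observed that shocks are likely to outnumber them. Cavaliere, Fanelli and Mazzali (2026), henceforth CFM, ask how policy effects can be recovered in this setting, when regions have different dynamics and dependent shocks. They build instruments from the panel itself. As they note, this moves a recursive assumption into auxiliary models without removing it. They also maintain invertibility and leave spillovers to future work. The underlying question thus remains: what can a panel identify on its own?

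We show that it can generically identify all regional impulse responses. There are three main results.

The first is global identification (Theorem~\ref{thm:main}). Each region receives $m$ types of shocks, such as fiscal, demand and supply shocks. Different types are uncorrelated, and each type has an unknown covariance matrix across regions. Responses are arbitrary absolutely summable filters. If the covariance matrices satisfy a rank condition, then for almost all responses every observationally equivalent structure coincides with the true one, up to normalizations. The model may contain spillovers, latent national factors and measurement errors.

The second gives the number of regions needed (Theorem~\ref{thm:count}). In the basic model $2m+1$ regions suffice, however few variables are observed. We also give bounds for models with factors, with spillovers, and with shocks that are sums of a global and an idiosyncratic part.

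The third is a converse (Theorem~\ref{thm:converse}). With one mismeasured variable per region and $R\le 2m$, identification fails if shocks may be anticipated. Excluding anticipation cannot make the responses a continuous function of the spectral density.

To illustrate, suppose that one variable is observed in each region. At a given frequency the cross-spectra provide $R(R-1)$ real numbers. The responses contribute $2mR-m$ unknowns, after one phase is removed for each type. The covariance matrices add many more unknowns, but these are the same at all frequencies. Heterogeneous dynamics then supply many different views of the same covariance matrices. The difficulty is to turn this count into global uniqueness against all competing structures, including degenerate ones.

The results concern identification, and they are generic. They do not imply that responses can be estimated precisely from a short sample. Section~\ref{sec:scope} sets out their limits.

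\bigskip
\noindent\textit{Connections with the literature}
\medskip

The closest work is independent vector analysis. Anderson, Fu, Phlypo and Adal{\i} (2014) characterize when correlation across data sets identifies their mixing matrices, including for Gaussian sources. Richard et al.\ (2021) and Heurtebise et al.\ (2025) use related conditions for shared components and acyclic structural models. The idea that such correlation can replace non-Gaussianity comes from this literature. These results concern static, square, invertible mixing, for which they need fewer data sets than we do. To our knowledge, second-order identification has not been established for unrestricted filters with arbitrarily many more shocks than variables.

In econometrics, statistical identification relies on heteroskedasticity (Rigobon, 2003) or on non-Gaussianity, which can also resolve non-invertibility (Gouri\'eroux, Monfort and Renne, 2020). For panels, Herwartz and Wang (2024) use independence of the shocks, and Empting et al.\ (2026) use proxies and a rotation common to all units. Our theorem holds for Gaussian, homoskedastic shocks with unit-specific responses. Structural factor models use a large cross-section to obtain invertibility, but still need restrictions to fix the rotation (Forni, Giannone, Lippi and Reichlin, 2009). Granular instruments (Gabaix and Koijen, 2024) exploit the absence of correlation among idiosyncratic shocks, whereas we exploit the pattern of their correlation.

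Finally, our proofs borrow from several sources. Comparing tangent spaces at generic points is a standard device in graph rigidity and tensor decomposition (Connelly, 2005; Chiantini and Ottaviani, 2012). Our linear system extends the one that Singer and Cucuringu (2010) use for matrix completion, and its verification recalls the tree-packing theorem of Tay (1984). Fixing the date of a shock by the absence of common zeros is familiar from blind channel identification (Xu, Liu, Tong and Kailath, 1995).

\bigskip
\noindent\textit{Structure of the paper}
\medskip

Section~\ref{sec:framework} gives the model and the three theorems. Section~\ref{sec:fiscal} turns to fiscal multipliers, and Section~\ref{sec:conclusion} concludes. The theorems are proved in Appendix A.

\section{Local policy evaluation through cross-sectional dependence}\label{sec:framework}

Section~\ref{sec:model} introduces the model. Section~\ref{sec:ident} states the identification theorem, and Section~\ref{sec:count} determines how many regions it requires. Sections~\ref{sec:interp} and \ref{sec:scope} discuss interpretation and scope.

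\subsection{Regional models with more shocks than variables}\label{sec:model}

We observe an $n\times1$ vector $Y_{i,t}$ for each region $i=1,\ldots,R$, with $R\ge2$ fixed. Let $\varepsilon^a_{k,t}$ be the shock of type $a\in\{1,\ldots,m\}$ originating in region $k$. Stack these over $k$ in $\varepsilon^a_t$, and over $a$ in $\varepsilon_t$. Region $i$ is directly exposed to the shocks of a known set $N_i$ of regions, with $i\in N_i$. Put $d:=\max_i|N_i|$, so that $d=1$ means no direct spillovers. The model is
\begin{equation}\label{eq:model}
Y_{i,t}=\sum_{a=1}^m\sum_{k\in N_i}c^a_{ik}(L)\varepsilon^a_{k,t}+\Gamma_i(L)X_t+e_{i,t},
\qquad X_t=H(L)\varepsilon_t+\xi_t .
\end{equation}
The $n\times1$ filters $c^a_{ik}(L)$ are the impulse responses of interest. The vector $X_t$ contains $r\ge0$ latent national factors, and $e_{i,t}$ is a measurement error. The factors are \emph{exogenous} if $H=0$ is imposed, and \emph{endogenous} if $H$ is unrestricted. An interest rate that reacts to regional conditions is an example of the latter.

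\begin{assumption}\label{ass:model}
(i) $E(\varepsilon^a_t\varepsilon^{b\prime}_s)$ equals a positive definite $R\times R$ matrix $\Omega^a$ if $a=b$ and $t=s$, and is zero otherwise.

\noindent(ii) All filters have real, absolutely summable coefficients. They may be two-sided.

\noindent(iii) The processes $\xi_t,e_{1,t},\ldots,e_{R,t}$ are stationary with absolutely summable autocovariances. They are uncorrelated with each other and with $\varepsilon_t$ at all leads and lags. The spectral density $S_\xi$ of $\xi_t$ is positive definite.

\noindent(iv) For every $k$, $\bigcap_{i:\,k\in N_i}N_i=\{k\}$.
\end{assumption}

Part (iv) distinguishes shocks by the regions they reach, and it is automatic when $d=1$. Nothing links $m$ to $n$. When $m>n$, even the entire history of the panel cannot reveal the shocks.

A \emph{specification} fixes $m$, $r$, the sets $N_i$, whether the factors are exogenous, and whether measurement errors are present. A \emph{structure} is a choice of all remaining objects that satisfies Assumption~\ref{ass:model}. Two structures are \emph{observationally equivalent} if they give the panel the same autocovariances.

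\subsection{The rank condition and global identification}\label{sec:ident}

Evaluate all filters at $z=e^{-\mathrm i\omega}$, omit the factor $2\pi$ from spectral densities, and write $^*$ for the conjugate transpose. Let $\cE$ be the set of ordered pairs $(i,j)$ with $i\ne j$ if measurement errors are present, and the set of all pairs otherwise. Let $c^a_i$ be the matrix with columns $c^a_{ik}$, $k\in N_i$.

With exogenous factors, put $\rho:=r$, $w_i:=\Gamma_iS_\xi^{1/2}$ and $J:=I_r$. With endogenous factors, put
\[
\rho:=2r,\qquad w_i:=(\Gamma_i,Z_i),\qquad J:=\begin{pmatrix}0&I_r\\I_r&0\end{pmatrix},\qquad Z_i:=S_{V_iX}+\tfrac12\Gamma_iS_X .
\]
Here $V_{i,t}$ is the double sum in (\ref{eq:model}), $S_{V_iX}$ is its cross-spectrum with $X_t$, and $S_X$ is the spectral density of $X_t$. In both cases the cross-spectrum of regions $i$ and $j$ is
\begin{equation}\label{eq:spec}
S_{ij}(\omega)=\mathbf x_i(\omega)P_{ij}\mathbf x_j(\omega)^*,\qquad (i,j)\in\cE,
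\end{equation}
where
\[
\mathbf x_i:=(c^1_i,\ldots,c^m_i,w_i),\qquad
P_{ij}:=\diag\big(\Omega^1_{N_iN_j},\ldots,\Omega^m_{N_iN_j},J\big).
\]
The matrix $\mathbf x_i$ has $\mu_i:=m|N_i|+\rho$ columns. Our conditions involve only its first row $x_i$, which corresponds to one reference variable, such as output. Write $x:=(x_1,\ldots,x_R)\in\C^\mu$, where $\mu:=\sum_i\mu_i$.

\bigskip
\noindent\textit{The rank condition}
\medskip

For $x\in\C^\mu$, let $M_i(x)$ be the matrix with columns $P_{ij}x_j^*$, where $j$ runs over the indices with $(i,j)\in\cE$. Linearizing (\ref{eq:spec}) gives the system
\begin{equation}\label{eq:lin}
D_x(u,v)_{ij}:=u_iP_{ij}x_j^*+x_iP_{ij}v_j=0,\qquad (i,j)\in\cE,
\end{equation}
in unknown rows $u_i\in\C^{\mu_i}$ and columns $v_j\in\C^{\mu_j}$. For $\kappa=(\alpha_1,\ldots,\alpha_m,A)\in\C^m\times\C^{\rho\times\rho}$, define
\[
A_i(\kappa):=\diag(\alpha_1I,\ldots,\alpha_mI,A),\qquad
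B_i(\kappa):=\diag(\alpha_1I,\ldots,\alpha_mI,JAJ),
\]
with identity blocks of size $|N_i|$. Since $J^2=I$, we have $A_i(\kappa)P_{ij}=P_{ij}B_j(\kappa)$. Hence $u_i=x_iA_i(\kappa)$, $v_j=-B_j(\kappa)x_j^*$ always solves (\ref{eq:lin}). We call these the \emph{trivial} solutions.

\begin{assumption}[Rank condition]\label{ass:rank}
There is an $x\in\C^\mu$ such that:

\noindent(a) each $M_i(x)$ has rank $\mu_i$, even after any one column is deleted;

\noindent(b) for each region $l$, every solution of the equations (\ref{eq:lin}) with $i\ne l$ agrees with a trivial solution, except possibly in $u_l$.

\noindent In addition:

\noindent(c) if $i\ne i'$ and $N_i\cap N_{i'}\ne\emptyset$, the submatrix of each $\Omega^a$ with rows in $N_i\cup N_{i'}$ and columns outside $\{i,i'\}$ has full row rank.
\end{assumption}

For a given specification, this is a condition on $\Omega:=(\Omega^1,\ldots,\Omega^m)$ alone. It can be checked by computing matrix ranks at one random $x$. Part (c) is vacuous when $d=1$.

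\bigskip
\noindent\textit{Global identification}
\medskip

We call a structure \emph{one-sided} if the filters $c^a_{ik}$ contain no leads. A one-sided structure is \emph{dated} if, for each $a$, the scalar entries of the functions $c^a_{ik}(z)$ have no common nonconstant inner factor. For rational filters, this means that no point of the open unit disk is a zero of all of them. The requirement fixes the date of the shocks: a common inner factor, such as $L$, can be moved into $\varepsilon^a_t$ without changing $\Omega^a$.\footnote{Almost all one-sided structures are dated. Take two entries $f\not\equiv0$ and $g$. For distinct real $\theta$, the inner factors of $g+\theta$ are pairwise coprime, so only countably many of them share a divisor with $f$.}

\begin{theorem}\label{thm:main}
Consider a structure that satisfies Assumption~\ref{ass:rank}, and let $q:=mR(R+1)+1$. Suppose that one of the following holds.
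\begin{itemize}
\item[(H1)] No nonzero polynomial in the real and imaginary parts of $x(\omega)$ vanishes on a set of frequencies of positive measure.
\item[(H2)] The coefficients at lags $0,\ldots,q$ of the first rows of the $c^a_{ik}$ and $\Gamma_i$, and of $H$ if the factors are endogenous, lie outside a Lebesgue-null set. This set depends only on the other components of the structure.
\end{itemize}
Then, for every observationally equivalent structure, marked by tildes, there are a permutation $\pi$, nonzero real numbers $s^a_k$ and functions $\varphi_a$ of modulus one such that
\begin{equation}\label{eq:equiv}
\tilde c^{\,\pi(a)}_{ik}(z)=s^a_k\,\varphi_a(\omega)\,c^a_{ik}(z),\qquad
\Omega^a_{kl}=s^a_ks^a_l\,\tilde\Omega^{\pi(a)}_{kl}\quad(k\ne l),
\end{equation}
for all $a$, all $i$, all $k\in N_i$ and almost all $\omega$. If both structures are one-sided and dated, one can take $\varphi_a=1$.
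\end{theorem}

The competing structure need not satisfy the rank condition or be generic. It may contain zero responses, so the theorem also shows that no structure with fewer shock types fits the data.

Conditions (H1) and (H2) are two ways of requiring heterogeneous dynamics. Condition (H1) is explicit. For example, it holds when $r=0$ and the reference responses are Poisson lags $\exp(\theta^a_{ik}z)$, with the $\theta^a_{ik}$ linearly independent over the rationals. Condition (H2) says that failure is exceptional. Neither condition restricts the responses of the other $n-1$ variables to the shocks, which may therefore obey exact zero restrictions.

\subsection{How many regions are needed}\label{sec:count}

\begin{theorem}\label{thm:count}
Assumption~\ref{ass:rank} holds in each of the following cases.
\begin{itemize}
\item[(i)] For almost all $\Omega$, if $d=1$ and $R\ge2(m+\rho)+1$.
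\item[(ii)] For almost all $\Omega$, if there are $2(md+\rho)+2$ regions whose sets $N_i$ are pairwise disjoint.
\item[(iii)] For $\Omega^a=\lambda^a\lambda^{a\prime}+\diag(\sigma^a_1,\ldots,\sigma^a_R)$, with almost all $\lambda^a\in\mathbb R^R$ and $\sigma^a_i>0$, if $d=1$, there are no measurement errors, and
\[
R\ge1+\max\{2(m+\rho),\ m(m-1+2\rho)\}.
\]
\end{itemize}
\end{theorem}

By (i) and (ii), any finite number of shock types can be identified from one variable per region, given enough regions. In (iii), each shock is the sum of a global and an idiosyncratic part. The panel then follows a dynamic factor model, and its idiosyncratic components determine the rotation of the global shocks.

\begin{theorem}\label{thm:converse}
Let $d=1$, $r=0$ and $n(R-1)<2m$. Take a structure with geometrically decaying responses. Let its measurement errors have geometrically decaying autocovariances and positive definite spectral densities. For almost all values of the response coefficients at lags $0$ and $1$, there is an observationally equivalent structure, with two-sided responses, for which (\ref{eq:equiv}) fails for all $\pi$, $s$ and $\varphi$.

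Moreover, there is a sequence of one-sided structures whose spectral densities converge uniformly to the true one, while their products $c^a_{ii}c^{a*}_{jj}$ converge uniformly to those of this alternative.
\end{theorem}

For $n=1$, the condition of Theorem~\ref{thm:converse} reads $R\le2m$. In the basic model with one mismeasured variable, generic identification up to (\ref{eq:equiv}) therefore holds if and only if $R\ge2m+1$.

\subsection{Interpretation of the shocks and multipliers}\label{sec:interp}

Suppose that $Y_{i,t}$ contains output and government spending, that the structure is one-sided and dated, and that type $a$ is the spending shock. The cumulative multiplier of spending in region $k$ on output in region $i$ is
\begin{equation}\label{eq:mult}
\mathcal M^a_{ik}(h):=\frac{\sum_{t=0}^hc^{a,\,gdp}_{ik,t}}{\sum_{t=0}^hc^{a,\,gov}_{kk,t}},
\end{equation}
provided the denominator is nonzero. The scale $s^a_k$ cancels. Theorem~\ref{thm:main} thus identifies local multipliers ($i=k$) and spillover multipliers ($i\ne k$). As with other statistical schemes, economic reasoning must say which type is the spending shock. One such choice labels the shocks in all regions, because $\pi$ does not depend on the region.

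With exogenous factors, (\ref{eq:mult}) is a total effect. With endogenous factors, it is the effect holding $X_t$ fixed. We do not identify the remaining effect through $X_t$, which is the missing intercept of Wolf (2023); see also Matthes, Nagasaka and Schwartzman (2025).

\subsection{On the scope of the approach}\label{sec:scope}

The model has substantive content. Shocks of different types must be uncorrelated across regions as well as within them. The stacked shocks must be serially uncorrelated, as in a structural VAR for the whole panel. Transmission beyond the sets $N_i$ must pass through the $r$ factors. The network and the number of factors are taken as known.

Both dependence and dynamics are needed. If all $\Omega^a$ are diagonal and $d=1$, the shocks contribute nothing to the cross-spectra between regions. If $n=1$ and all responses are static, different types cannot be separated. The order $q$ in (H2) is not optimized, and (H2) does not cover low-order parametric families. For $n>1$ there is also a gap between Theorems~\ref{thm:count} and \ref{thm:converse}, since the former uses only one variable per region.

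\section{Regional fiscal multipliers}\label{sec:fiscal}

We first explain why internally constructed instruments cannot play the role of Theorem~\ref{thm:main}. We then turn to estimation.

\subsection{Instruments}

CFM write spending and output as $Y_{i,t}=\Lambda_iF_t+\eta_{i,t}$, with $\Lambda_i$ diagonal. They fit VARs to $F_t$ and $\eta_{i,t}$ with spending ordered first, following Blanchard and Perotti (2002). The two resulting output shocks, $g_t$ and $\bar g_{i,t}$, serve as instruments for the reaction function $u^{gov}_{i,t}=K_iu^{gdp}_{i,t}+\text{shock}$. Here $u_{i,t}$ is the residual of a regional VAR augmented with the output factor. Consider the exact population version of this procedure.

\begin{proposition}\label{prop:iv}
Suppose that $F_t$ and $\eta_{i,t}$ follow the auxiliary VARs and are uncorrelated with each other at all leads and lags. Then $E(u^{gov}_{i,t}g_t)=E(u^{gov}_{i,t}\bar g_{i,t})=0$.
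\end{proposition}

\begin{proof}
The residual $u^{gov}_{i,t}$ is a linear combination of $F^{gov}_t$, $\eta^{gov}_{i,t}$ and lags of $F_t$ and $\eta_{i,t}$. By the recursive ordering, $g_t$ is uncorrelated with $F_t^{gov}$ and with lags of $F_t$. By assumption, it is uncorrelated with $\eta_{i,s}$ for all $s$. The same argument applies to $\bar g_{i,t}$, with the roles exchanged.
\end{proof}

Both instruments therefore give $K_i=0$, and the overidentifying restriction holds whatever the true elasticity is. For example, the hypotheses hold with $\Lambda_i=I$, $F_t=B\zeta_t$ and $\eta_{i,t}=B\zeta_{i,t}$, for mutually uncorrelated white noises $\zeta_t,\zeta_{i,t}$ and any nonsingular impact matrix $B$. In this setting, overidentification does not test the timing assumption.

\subsection{Estimation and testing}

Let $\gamma(h;\theta)$ be the autocovariances of the stacked panel under a structure $\theta$, and let $\hat\gamma(h)$ be the sample autocovariances from $T$ periods. Let $\Theta$ be a set of one-sided, dated structures that is compact in the $\ell^1$ norm on filter coefficients, autocovariances and $\Omega$. Let $\hat\theta_T$ minimize over $\Theta$ the criterion
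\[
Q_T(\theta):=\sum_{|h|<T}2^{-|h|}\,\|\hat\gamma(h)-\gamma(h;\theta)\| .
\]

\begin{proposition}\label{prop:est}
Let the panel be strictly stationary and ergodic. Let its true structure $\theta_0$ be one-sided and dated, and satisfy the hypotheses of Theorem~\ref{thm:main}. The following hold almost surely.
\begin{itemize}
\item[(i)] If $\theta_0\in\Theta$, the estimated multipliers (\ref{eq:mult}) converge to the true ones, after relabelling the types.
\item[(ii)] If no element of $\Theta$ is related to $\theta_0$ by (\ref{eq:equiv}), then $Q_T(\hat\theta_T)$ has a positive limit.
\end{itemize}
\end{proposition}

\begin{proof}
The ergodic theorem and the bound $\|\hat\gamma(h)\|\le\operatorname{tr}\hat\gamma(0)$ show that $Q_T$ converges uniformly to the continuous function $Q(\theta):=\sum_h2^{-|h|}\|\gamma(h;\theta_0)-\gamma(h;\theta)\|$. By Theorem~\ref{thm:main}, every zero of $Q$ in $\Theta$ satisfies (\ref{eq:equiv}) with $\varphi_a=1$. In case (i), every limit point of $\hat\theta_T$ is such a zero. In case (ii), $Q$ is positive on the compact set $\Theta$.
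\end{proof}

Part (ii) applies when $\Theta$ imposes a false timing restriction, for instance that only one type of shock moves spending on impact. Such restrictions are therefore refutable.

For the $R=20$ Italian regions studied by CFM, Theorem~\ref{thm:count}(i) allows $m+\rho\le9$. This covers nine shock types, or five types together with two endogenous national factors. Part (iii) allows four types when $r=0$. These are statements about population moments. The available 27 annual observations are too few for the nonparametric estimator above, and we report no estimates.

\section{Concluding remarks and possible extensions}\label{sec:conclusion}

Heterogeneous dynamics and cross-sectional dependence are usually treated as obstacles to structural analysis in panels. Together, they generically remove both the rotation problem and the invertibility problem, using second moments alone. In the basic model, the number of regions required is linear in the number of shock types.

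Two extensions seem most useful. The first is to obtain global identification for low-order parametric families, and the sharp number of regions when $n>1$. The second is to develop inference that remains valid when the rank condition nearly fails, as it will when regions are weakly correlated.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Anderson, M., Fu, G.-S., Phlypo, R., and Adal{\i}, T. (2014). Independent vector analysis: Identification conditions and performance bounds. \emph{IEEE Transactions on Signal Processing}, 62.
\item Bermond, J.-C., Favaron, O., and Mah\'eo, M. (1989). Hamiltonian decomposition of Cayley graphs of degree 4. \emph{Journal of Combinatorial Theory, Series B}, 46.
\item Blanchard, O. and Perotti, R. (2002). An empirical characterization of the dynamic effects of changes in government spending and taxes on output. \emph{Quarterly Journal of Economics}, 117.
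\item Cavaliere, G., Fanelli, L., and Mazzali, M. (2026). Global factors for local shocks in a data-scarce environment: With an application to regional fiscal multipliers in Italy. arXiv:2607.13879.
\item Chiantini, L. and Ottaviani, G. (2012). On generic identifiability of 3-tensors of small rank. \emph{SIAM Journal on Matrix Analysis and Applications}, 33.
\item Connelly, R. (2005). Generic global rigidity. \emph{Discrete and Computational Geometry}, 33.
\item Empting, L., \"Ozt\"urk, S., Maxand, S., and Wagner, K. (2026). Inference in panel SVARs with two-way dependence. arXiv:2610.11898.
\item Forni, M., Giannone, D., Lippi, M., and Reichlin, L. (2009). Opening the black box: Structural factor models with large cross sections. \emph{Econometric Theory}, 25.
\item Gabaix, X. and Koijen, R. (2024). Granular instrumental variables. \emph{Journal of Political Economy}, 132.
\item Gouri\'eroux, C., Monfort, A., and Renne, J.-P. (2020). Identification and estimation in non-fundamental structural VARMA models. \emph{Review of Economic Studies}, 87.
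\item Herwartz, H. and Wang, S. (2024). Statistical identification in panel structural vector autoregressive models based on independence criteria. \emph{Journal of Applied Econometrics}, 39.
\item Heurtebise, A., Chehab, O., Ablin, P., Gramfort, A., and Hyv\"arinen, A. (2025). Multi-view causal discovery without non-Gaussianity: Identifiability and algorithms. arXiv:2502.20115.
\item Lippi, M. and Reichlin, L. (1994). VAR analysis, nonfundamental representations, Blaschke matrices. \emph{Journal of Econometrics}, 63.
\item Matthes, C., Nagasaka, N., and Schwartzman, F. (2025). Estimating the missing intercept. Federal Reserve Bank of Richmond Working Paper 25-12.
\item Mertens, K. and Ravn, M. (2013). The dynamic effects of personal and corporate income tax changes in the United States. \emph{American Economic Review}, 103.
\item Plagborg-M{\o}ller, M. (2019). Bayesian inference on structural impulse response functions. \emph{Quantitative Economics}, 10.
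\item Richard, H., Ablin, P., Thirion, B., Gramfort, A., and Hyv\"arinen, A. (2021). Shared independent component analysis for multi-subject neuroimaging. \emph{Advances in Neural Information Processing Systems}, 34.
\item Rigobon, R. (2003). Identification through heteroskedasticity. \emph{Review of Economics and Statistics}, 85.
\item Rudin, W. (1987). \emph{Real and Complex Analysis}, 3rd edition. McGraw-Hill.
\item Singer, A. and Cucuringu, M. (2010). Uniqueness of low-rank matrix completion by rigidity theory. \emph{SIAM Journal on Matrix Analysis and Applications}, 31.
\item Stock, J. and Watson, M. (2018). Identification and estimation of dynamic causal effects in macroeconomics using external instruments. \emph{Economic Journal}, 128.
\item Tay, T.-S. (1984). Rigidity of multi-graphs. I. Linking rigid bodies in $n$-space. \emph{Journal of Combinatorial Theory, Series B}, 36.
\item van den Dries, L. (1998). \emph{Tame Topology and O-minimal Structures}. Cambridge University Press.
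\item Wolf, C. (2023). The missing intercept: A demand equivalence approach. \emph{American Economic Review}, 113.
\item Xu, G., Liu, H., Tong, L., and Kailath, T. (1995). A least-squares approach to blind channel identification. \emph{IEEE Transactions on Signal Processing}, 43.
\end{list}}

\section*{Appendix A: Proofs}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We use the following standard facts about semialgebraic sets (van den Dries, 1998).
\begin{itemize}
\item Sets defined by real polynomial conditions and quantifiers are semialgebraic.
\item A semialgebraic set with empty interior has less than full dimension and lies in the zero set of a nonzero polynomial. In particular, it is null.
\item Projections do not increase dimension. The dimension of a family is at most that of its base plus that of its largest fibre.
\item A semialgebraic correspondence with nonempty values on a nonempty open set has a selection that is $C^1$ on a nonempty open subset.
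\end{itemize}

Put $\tau:=m+\rho^2$. The coordinates of $x_i$ form $m$ \emph{type blocks} and one \emph{factor block}. Suppose that Assumption~\ref{ass:rank}(a) holds at $x$. If $B_j(\kappa)x_j^*=0$ for all $j$, then $A_i(\kappa)M_i(x)=0$, and so $\kappa=0$. The trivial solutions therefore have dimension $\tau$, even when $u_l$ is ignored. Part (b) then says that the subsystem with $i\ne l$ has the largest possible rank, $2\mu-\mu_l-\tau$.

Thus (a) and (b) require certain minors, which are polynomials in $(\Omega,x,x^*)$, to be nonzero. If they hold at one $x$, they hold on an open semialgebraic set of full measure. We call such points \emph{regular}. At a regular point, (a) and (b) imply:
\begin{itemize}
\item[(R1)] The kernel of $D_x$ consists of the trivial solutions, so $D_x$ has rank $2\mu-\tau$.
\item[(R2)] An array supported on row $l$ lies in the image of $D_x$ if and only if that row lies in the row space of $M_l(x)$.
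\end{itemize}

\subsection*{Three lemmas}

In this subsection $\Omega$ satisfies Assumption~\ref{ass:rank}, and $\tilde\Omega$ is any collection of $m$ real symmetric $R\times R$ matrices. The objects $\tilde P_{ij}$, $\tilde M_i$ and $\tilde D$ are built from $\tilde\Omega$. Call $\tilde x$ a \emph{solution for $x$} if
\begin{equation}\label{eq:sol}
x_iP_{ij}x_j^*=\tilde x_i\tilde P_{ij}\tilde x_j^*\qquad\text{for all }(i,j)\in\cE .
\end{equation}
Call the solution \emph{congruent} if there are invertible complex matrices $G_i$ with
\begin{equation}\label{eq:cong}
\tilde x_i=x_iG_i\ \text{ for all }i,\qquad P_{ij}=G_i\tilde P_{ij}G_j^*\ \text{ for all }(i,j)\in\cE .
\end{equation}
Let $\cB(\tilde\Omega)$ be the set of $x$ that have a solution which is not congruent. The set of pairs $(\tilde\Omega,x)$ with $x\in\cB(\tilde\Omega)$ is semialgebraic. The first lemma is the main step from local to global identification.

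\begin{lemma}\label{lem:key}
For every $\tilde\Omega$, the set $\cB(\tilde\Omega)$ has empty interior.
\end{lemma}

\begin{proof}
Suppose not. Then there are a nonempty open set $O$ of regular points and a $C^1$ map $x\mapsto\tilde x$ on $O$ such that $\tilde x$ is always a non-congruent solution. For any $(u,v)$, let $\partial$ be the complex linear combination of Wirtinger derivatives with $\partial x_i=u_i$ and $\partial x_j^*=v_j$. Applying it to (\ref{eq:sol}) gives
\begin{equation}\label{eq:diff}
D_x(u,v)=\tilde D_{\tilde x}\big(\partial\tilde x,\ \partial(\tilde x^*)\big).
\end{equation}
So the image of $D_x$ is contained in that of $\tilde D_{\tilde x}$.

\emph{Step 1: the images coincide.} The map $\tilde D_{\tilde x}$ is a sum of one map for each block. Let $\beta:=\sum_i|N_i|$. The map for a type has a domain of dimension $2\beta$. It is zero if that type's block of $\tilde x$ is zero, and otherwise it annihilates a nonzero trivial solution. Its rank is therefore at most $2\beta-1$, with equality only if the block is nonzero.

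Next, stack the factor blocks of $\tilde x$ in an $R\times\rho$ matrix $\tilde w$, of rank $s$. The factor map takes values among the matrices $U\tilde w^*+\tilde wV$, which form a space of dimension $2sR-s^2$. By (a), $\rho\le R$. So this map has rank at most $2\rho R-\rho^2$, with equality only if $s=\rho$.

These bounds add up to $2\mu-\tau$, which is the rank of $D_x$ by (R1). Hence all of them are attained, and the two images coincide. Also, every type block of $\tilde x$ is nonzero and $s=\rho$, so the map $\kappa\mapsto(B_j(\kappa)\tilde x_j^*)_j$ is injective. Comparing dimensions, the kernel of $\tilde D_{\tilde x}$ consists exactly of the trivial solutions at $\tilde x$.

\emph{Step 2: the row spaces coincide.} Suppose that $u_l\tilde M_l(\tilde x)=0$. Then $u_l$, with all other unknowns zero, is a trivial solution with $v=0$. This forces $\kappa=0$ and $u_l=0$. So $\tilde M_l(\tilde x)$ has rank $\mu_l$.

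Any vector in its row space, placed in row $l$, lies in the common image. By (R2), the row spaces of $\tilde M_l(\tilde x)$ and $M_l(x)$ are equal. Hence there are unique invertible matrices $G_i=G_i(x)$, of class $C^1$, with
\begin{equation}\label{eq:rows}
P_{ik}x_k^*=G_i\tilde P_{ik}\tilde x_k^*\qquad\text{for all }(i,k)\in\cE .
\end{equation}
Together with (\ref{eq:sol}), this gives $x_iG_i\tilde M_i=\tilde x_i\tilde M_i$. Therefore $\tilde x_i=x_iG_i$.

\emph{Step 3: the covariance blocks are congruent.} Fix $j$ and a column $v\in\C^{\mu_j}$. Take $\partial$ with $\partial x_k=0$ and $\partial x_k^*=1_{\{k=j\}}v$ for all $k$. The left side of (\ref{eq:diff}) is then supported on column $j$, where its entries are $x_iP_{ij}v$. The conjugate transpose of (\ref{eq:rows}) gives $x_iP_{ij}=\tilde x_i\tilde P_{ij}G_j^*$. So this array is also the image under $\tilde D_{\tilde x}$ of the vector whose only nonzero component is $v_j=G_j^*v$. By Step 1, there is a $\kappa$ such that
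\[
\partial(\tilde x_k^*)=1_{\{k=j\}}G_j^*v-B_k(\kappa)\tilde x_k^*\qquad\text{for all }k .
\]
Apply $\partial$ to (\ref{eq:rows}), and use $\tilde P_{ik}B_k(\kappa)=A_i(\kappa)\tilde P_{ik}$. This yields
\[
1_{\{k=j\}}\big(P_{ij}-G_i\tilde P_{ij}G_j^*\big)v=\big(\partial G_i-G_iA_i(\kappa)\big)\tilde P_{ik}\tilde x_k^* .
\]
By (a) and (\ref{eq:rows}), the vectors $\tilde P_{ik}\tilde x_k^*$ with $k\ne j$ span $\C^{\mu_i}$. The equations with $k\neq j$ thus give $\partial G_i=G_iA_i(\kappa)$. The equation with $k=j$ then gives $P_{ij}v=G_i\tilde P_{ij}G_j^*v$. Since $j$ and $v$ were arbitrary, (\ref{eq:cong}) holds. This contradicts the choice of $\tilde x$.
\end{proof}

\begin{lemma}\label{lem:int}
Suppose that square matrices $U_i,V_i$ satisfy $U_iP_{ij}=P_{ij}V_j$ for all $(i,j)\in\cE$. Then there is a $\kappa$ such that $U_i=A_i(\kappa)$ for all $i$.
\end{lemma}

\begin{proof}
Take a regular $x$. Then $u_i=x_iU_i$, $v_j=-V_jx_j^*$ solves (\ref{eq:lin}). By (R1), there is a $\kappa$ with $V_jx_j^*=B_j(\kappa)x_j^*$ for all $j$. Hence $(U_i-A_i(\kappa))M_i(x)=0$, and (a) gives the claim.
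\end{proof}

\begin{lemma}\label{lem:static}
Suppose that $P_{ij}=G_i\tilde P_{ij}G_j^*$ for all $(i,j)\in\cE$, with all $G_i$ invertible. Then there are a permutation $\pi$ and nonzero real numbers $s^a_k$ such that $\Omega^a_{kl}=s^a_ks^a_l\tilde\Omega^{\pi(a)}_{kl}$ whenever $k\in N_i$ and $l\in N_j$ for some $(i,j)\in\cE$.
\end{lemma}

\begin{proof}
\emph{Step 1: blocks are matched.} For every $\kappa$, the matrices $U_i=G_iA_i(\kappa)G_i^{-1}$ and $V_j=(G_j^*)^{-1}B_j(\kappa)G_j^*$ satisfy the hypothesis of Lemma~\ref{lem:int}. So $G_iA_i(\kappa)G_i^{-1}=A_i(\psi(\kappa))$ for all $i$. The map $\psi$ is an injective homomorphism of the algebra $\C^m\times\C^{\rho\times\rho}$ into itself, and hence an automorphism.

An automorphism permutes the minimal central idempotents, and these correspond to the projections onto the blocks. Thus $G_i$ maps blocks onto blocks, by a permutation that does not depend on $i$.

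If $\rho\ge2$, the factor block is fixed, since it corresponds to the only noncommutative summand. If $\rho=1$ and it is mapped to type $a$, then all $|N_i|=1$ and $\Omega^a_{ij}=h_i\bar h_j$ on $\cE$, for some nonzero $h_i$. Let $E_0$ be the matrix unit with its row in the factor block and its column in block $a$. Then $U_i=h_i^{-1}E_0$ and $V_j=\bar h_jE_0$ contradict Lemma~\ref{lem:int}.

Consequently, there are a permutation $\pi$ and invertible matrices $G^a_i$ with
\[
\Omega^a_{N_iN_j}=G^a_i\,\tilde\Omega^{\pi(a)}_{N_iN_j}\,G^{a*}_j\qquad\text{for all }(i,j)\in\cE .
\]

\emph{Step 2: the $G_i^a$ are diagonal.} Fix $a$. For $k\in N_i$, let $b_{ik}$ be row $k$ of $(G^a_i)^{-1}$, extended by zeros to length $R$. For $j\ne i$,
\[
b_{ik}\,\Omega^a_{\bullet N_j}=\tilde\Omega^{\pi(a)}_{kN_j}G^{a*}_j ,
\]
and the right side does not involve $i$. If $k\in N_i\cap N_{i'}$, then $b_{ik}-b_{i'k}$ annihilates every column of $\Omega^a$ outside $\{i,i'\}$, because $j\in N_j$. By Assumption~\ref{ass:rank}(c), $b_{ik}=b_{i'k}$.

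This common row is supported on $\bigcap_{i:\,k\in N_i}N_i=\{k\}$. Hence $G^a_i=\diag(h_k)_{k\in N_i}$, for nonzero numbers $h_k$ that do not depend on $i$. It follows that $\Omega^a_{kl}=h_k\bar h_l\tilde\Omega^{\pi(a)}_{kl}$ for the stated pairs, which include all $k\ne l$.

\emph{Step 3: the scales are real.} Join $k\ne l$ when $\Omega^a_{kl}\ne0$. This graph is connected. Otherwise, taking $U_i=V_i$ to be the projection onto the type-$a$ coordinates of one component would contradict Lemma~\ref{lem:int}. Along each edge, $h_k\bar h_l$ is real. So $h_k=e^{\mathrm i\vartheta}s^a_k$, with $s^a_k$ real and $\vartheta$ common to all $k$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

\emph{Step 1: avoiding the exceptional sets.} We claim that each of (H1) and (H2) implies the following two properties.
\begin{itemize}
\item[(P1)] For every $\tilde\Omega$, there is an $\omega$ with $x(\omega)\notin\cB(\tilde\Omega)$.
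\item[(P2)] For almost all $\omega\in(0,\pi)$, the point $x(\omega)$ is regular and lies outside $\cB(\Omega)$.
\end{itemize}
Under (H1), both follow from Lemma~\ref{lem:key}, since each set to be avoided lies in the zero set of a nonzero polynomial.

For (H2), let $p:=mR(R+1)/2$ be the dimension of the space of all $\tilde\Omega$, and put $K:=p+1$. Consider the $K$-tuples of points of $\C^\mu$ that all lie in $\cB(\tilde\Omega)$ for a single $\tilde\Omega$. By Lemma~\ref{lem:key}, they form a semialgebraic set of real dimension at most
\[
p+K(2\mu-1)<2\mu K .
\]
This set is therefore null.

Fix distinct $\omega_1,\ldots,\omega_K\in(0,\pi)$. Since $q=2K-1$, the values of a real polynomial of degree at most $q$ at the points $e^{-\mathrm i\omega_k}$ are a linear bijection of its coefficients. So the coefficients in (H2) parametrize the values of the corresponding filters at these frequencies, affinely and bijectively.

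At each frequency, $x$ is a real polynomial function of those values. With exogenous factors, this function is an invertible linear map. With endogenous factors, it is a submersion at any point where $\Gamma=0$, the first entry of each $c^1_{ii}$ is one, and all other reference responses vanish. Indeed, at such a point the first rows of the $Z_i$ stack to $\Omega^1H^{1*}$, where $H^1$ is the block of $H$ that multiplies $\varepsilon^1_t$. A polynomial map that is a submersion somewhere is a submersion almost everywhere, and so it pulls null sets back to null sets.

For almost all coefficients, the tuple $(x(\omega_1),\ldots,x(\omega_K))$ thus avoids the null set above. This proves (P1). The same reasoning shows that, for each fixed $\omega\in(0,\pi)$, the property in (P2) holds for almost all coefficients. Fubini's theorem then gives (P2).

\emph{Step 2: the covariance matrices.} Take an observationally equivalent structure. Spectral densities are continuous, so (\ref{eq:spec}) shows that $\tilde x(\omega)$ is a solution for $x(\omega)$ at every frequency. By (P1), it is congruent at some frequency. Lemma~\ref{lem:static} then provides $\pi$ and $s^a_k$, and proves the second part of (\ref{eq:equiv}).

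Relabel the competing types by $\pi$, multiply the competing shocks by $s^a_k$, and divide the responses to them by $s^a_k$. After this change, $\tilde P_{ij}=P_{ij}$ for all $(i,j)\in\cE$.

\emph{Step 3: the responses.} By (P2), for almost all $\omega\in(0,\pi)$ there are invertible $G_i$ with $\tilde x_i=x_iG_i$ and $P_{ij}=G_iP_{ij}G_j^*$. Lemma~\ref{lem:int}, applied with $U_i=G_i$ and $V_j=(G_j^*)^{-1}$, gives $G_i=A_i(\kappa)$. Write $\varphi_a(\omega)$ for the component $\alpha_a$ of $\kappa$. By (a), the type-$a$ block of some $P_{ij}$ is nonzero, so $|\varphi_a(\omega)|=1$.

Now use the first column of each matrix $S_{ij}$ in (\ref{eq:spec}). This gives
\[
\mathbf x_iM_i(x)=\tilde{\mathbf x}_iM_i(\tilde x)=\tilde{\mathbf x}_iG_i^{-1}M_i(x).
\]
Since $M_i(x)$ has full row rank, $\tilde{\mathbf x}_i=\mathbf x_iG_i$. Undoing the relabelling and rescaling proves the first part of (\ref{eq:equiv}). Negative frequencies follow by conjugation.

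\emph{Step 4: the date.} Suppose that both structures are one-sided and dated. By Beurling's theorem (Rudin, 1987, Chapter 17), a family in the Hardy space $\mathcal H^2$ with no common inner factor generates $\mathcal H^2$ as a closed shift-invariant subspace. Multiplication by $\varphi_a$ is an isometry of $L^2$ that commutes with the shift. It maps the true type-$a$ responses to nonzero multiples of the competing ones.

Hence $\varphi_a\mathcal H^2=\mathcal H^2$. Both $\varphi_a$ and $\bar\varphi_a=1/\varphi_a$ then belong to $\mathcal H^2$, so $\varphi_a$ is constant. It equals $\pm1$ because the filters are real, and the sign can be absorbed in the $s^a_k$.\hfill$\square$

\subsection*{Proof of Theorem~\ref{thm:count}}

Each requirement asks for some minor to be nonzero. A polynomial in $(x,x^*)$ vanishes identically only if it does so with $x^*$ replaced by an independent variable $y$. We may therefore replace $x_j^*$ by independent columns $y_j$, ignore positive definiteness, and verify each requirement at its own point $(\Omega,x,y)$. The word generic refers to this triple. For (i) and (ii), it suffices to use the pairs with $i\ne j$.

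\emph{Step 1: a band system.} Let $s\ge1$ and $b\ge2s+1$. Index rows and columns by $\mathbb Z_b$, and let row $i$ meet the columns $i+h,\ldots,i+h+2s-1$, for a fixed $h$. On these pairs consider the equations
\[
u_iJ_0y_j+x_iJ_0v_j=0,
\]
where $J_0^2=I_s$, and any $s$ of the $x_i\in\C^s$, or of the $y_j\in\C^s$, are linearly independent. We claim that every solution has the form $u_i=x_iA$, $v_j=-J_0AJ_0y_j$. We also claim that this remains true, apart from $u_0$, when row $0$ is removed.

Shift the columns so that $h=0$. Subtracting a solution of the stated form, we may assume that $u_1=\cdots=u_s=0$. Suppose that $u$ vanishes on rows $t-s+1,\ldots,t$, where $s\le t\le b-2$. These rows, and row $t+1$, all meet the columns $t+1,\ldots,t+s$. So $v$ vanishes on those columns, and then $u_{t+1}=0$.

By induction, $u_1=\cdots=u_{b-1}=0$. Each column meets at least $2s-1\ge s$ of these rows, so $v=0$. If row $0$ is present, then $u_0=0$ as well. This proves both claims.

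\emph{Step 2: a base of regions for (i) and (ii).} Fix $l$, and put $b:=2(md+\rho)+1$. Choose a set $W$ of $b$ regions whose sets $N_i$ are pairwise disjoint. In case (ii), choose it so that $l\notin W$. Identify $W$ with $\mathbb Z_b$, with $l=0$ if $l\in W$. We study the equations with $i\in W\setminus\{l\}$ and $j\in W$.

The pairs with differences $\pm1,\ldots,\pm md$ can be partitioned into $md$ Hamilton cycles. To see this, group the differences into consecutive pairs $\{t,t+1\}$, leaving the difference $1$ alone if $md$ is odd. The difference $1$ gives a Hamilton cycle. Each pair gives a connected 4-regular Cayley graph of $\mathbb Z_b$. By Bermond, Favaron and Mah\'eo (1989), every connected 4-regular Cayley graph of a finite abelian group decomposes into two Hamilton cycles.

Label the cycles by $(a,t)$, with $a\le m$ and $t\le d$. List the elements of $N_i$ as $k_1(i)=i,k_2(i),\ldots$. Set all entries of the symmetric matrices $\Omega^a$ to zero, except for the following.
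\begin{itemize}
\item If $\{i,j\}$ is an edge of cycle $(a,1)$, set $\Omega^a_{ij}=\Omega^a_{ji}=1$.
\item For $t\ge2$, orient cycle $(a,t)$. If $j$ is the successor of $i$ and $|N_i|\ge t$, set $\Omega^a_{k_t(i)\,j}=\Omega^a_{j\,k_t(i)}=1$.
\end{itemize}
Let each type block of $x_i$ and $y_i$ be the unit vector of coordinate $i$. Take the factor blocks in general position. Write $u^a_{ik}$ and $v^a_{ik}$ for coordinate $k$ of the type-$a$ blocks of $u_i$ and $v_i$.

If $\rho\geq1$, the remaining differences are the $2\rho$ consecutive residues $md+1,\ldots,md+2\rho$. Their equations involve only the factor blocks. By Step 1, after subtracting a trivial solution we may assume that the factor blocks of $u$ and $v$ vanish.

An edge $\{i,j\}$ of cycle $(a,1)$ now gives $u^a_{ii}+v^a_{jj}=0$ and $u^a_{jj}+v^a_{ii}=0$. Since $b$ is odd, these equations link the $2b$ unknowns in a single cycle. That cycle stays connected when the unknown $u^a_{ll}$ is removed. Hence $u^a_{ii}=\alpha_a=-v^a_{jj}$ for a constant $\alpha_a$.

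Cycles with $t\ge2$ occur only in case (ii), where no row of $W$ is removed. If $j$ is the successor of $i$ on such a cycle and $|N_i|\geq t$, equations $(i,j)$ and $(j,i)$ read $u^a_{i\,k_t(i)}=0$ and $v^a_{i\,k_t(i)}=0$.

The base system thus has only the trivial solutions, which form a space of dimension $\tau$. Its rank cannot be lower at generic points, so it has only trivial solutions there as well.

\emph{Step 3: the other regions.} Fix a region $k$. The vectors $P_{kj}y_j$ with $j\notin N_k$ can be given arbitrary values. To do so, take the type blocks of $y_j$ as in Step 2, and choose the entries $\Omega^a_{k'j}$, $k'\in N_k$, and the factor block of $y_j$. So any $\mu_k$ of these vectors are generically independent. The same holds for the vectors $x_iP_{ik}$ with $i\notin N_k$.

The set $W\setminus\{l\}$ contains at least $b-1-d\ge md+\rho\ge\mu_k$ regions outside $N_k$. Therefore, once a trivial solution has been subtracted on the base, we obtain $v_k=0$ for all $k\notin W$, and $u_k=0$ for all $k\notin W\cup\{l\}$. This proves (b).

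Part (a) follows because at least $b-d\ge\mu_k+1$ regions lie outside $N_k$. Part (c) is vacuous in case (i). In case (ii), it follows from $R-2\ge2d$, since every square submatrix of a generic symmetric matrix is nonsingular.

\emph{Step 4: case (iii).} The minors are polynomials in $(\lambda,\sigma,x,y)$, so we may take all entries of every $\lambda^a$ equal to one. Put $s:=m+\rho$ and $J_0:=\diag(I_m,J)$. Then $P_{ij}=J_0$ for $i\ne j$, and $P_{ii}=J_0+\Delta_i$, where $\Delta_i:=\diag(\sigma^1_i,\ldots,\sigma^m_i,0_{\rho\times\rho})$. Part (a) holds generically because $R-2\ge s$.

Apply Step 1 with $b=R$, $h=1$ and $l=0$. It gives $u_i=x_iA$ for $i\ne l$ and $v_j=-J_0AJ_0y_j$, for some $s\times s$ matrix $A$. The diagonal equations become
\[
x_i\big(A\Delta_i-\Delta_iJ_0AJ_0\big)y_i=0,\qquad i\ne l .
\]
Partition $A$ according to the sizes $m$ and $\rho$, and let $\Sigma$ be the upper left block of $\Delta_i$. The matrix in parentheses is
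\[
\begin{pmatrix}A_{11}\Sigma-\Sigma A_{11}&-\Sigma A_{12}J\\ A_{21}\Sigma&0\end{pmatrix}.
\]
It vanishes for all diagonal $\Sigma$ exactly when $A_{11}$ is diagonal, $A_{12}=0$ and $A_{21}=0$. These are the matrices $A$ that give trivial solutions. They form a subspace of codimension $m(m-1+2\rho)$.

As $(x_i,y_i,\Delta_i)$ varies, the diagonal equations therefore span all linear forms in $A$ that vanish on this subspace. Since $R-1\ge m(m-1+2\rho)$, generic choices for the regions $i\ne l$ already span them. This proves (b).\hfill$\square$

\subsection*{Proof of Theorem~\ref{thm:converse}}

Keep $\Omega$ fixed. Let $\Phi$ map $\mathbf x\in\C^{nmR}$ to the blocks $\mathbf x_iP_{ij}\mathbf x_j^*$ with $i<j$. Its target has real dimension $n^2R(R-1)$. Let $c^a\in\C^{nR}$ stack the type-$a$ responses of all regions.

Fix $\omega_0\in(0,\pi)$. For almost all coefficients at lags $0$ and $1$, every $c^a$ is nonzero at $\omega_0$, and $\Phi$ has constant rank near $\mathbf x(\omega_0)$. The fibres of $\Phi$ there have dimension at least
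\[
nR\,\big(2m-n(R-1)\big)>m .
\]
If $nR>m$, the inequality holds because the second factor is at least one. If $nR\le m$, the second factor itself exceeds $m$.

Multiplying each $c^a$ by a phase accounts for only $m$ of these dimensions. By the constant rank theorem, there is a smooth vector field near $\mathbf x(\omega_0)$ that is tangent to the fibres and, at $\mathbf x(\omega_0)$, not tangent to the phase orbit. For some $a$, it therefore changes $c^ac^{a*}$ to first order.

Let $\chi$ be a smooth function with $\chi(\omega_0)=1$ and support in a small interval around $\omega_0$. Define $\tilde{\mathbf x}(\omega)$ by following this field from $\mathbf x(\omega)$ for time $\delta\chi(\omega)$, and extend it to negative frequencies by conjugation. The new responses are smooth in $\omega$, so their coefficients are real and absolutely summable.

The cross-spectra between regions are unchanged. For small $\delta>0$, the change in each diagonal block can be subtracted from the spectral density of $e_{i,t}$, which remains smooth and positive definite. The new structure is thus observationally equivalent, and $\tilde c^a\tilde c^{a*}\ne c^ac^{a*}$ at $\omega_0$ for some $a$.

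If (\ref{eq:equiv}) held, every entry of $\tilde c^a\tilde c^{a*}$ would be a constant multiple of an entry of some $c^bc^{b*}$. It would then be real analytic in $\omega$, by geometric decay. But $\tilde c^a\tilde c^{a*}$ agrees with the analytic function $c^ac^{a*}$ on an interval outside the support of $\chi$. The two would agree everywhere, which is a contradiction.

Finally, multiply the new responses by $L^k$ and delete their negative powers. The resulting structures are one-sided, and the $\ell^1$ norm of the deleted part tends to zero as $k\to\infty$. Multiplication by $L^k$ changes neither the spectral density nor the products $\tilde c^a_{ii}\tilde c^{a*}_{jj}$. This proves the last claim.\hfill$\square$

\end{document}
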